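\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\overline{\mathcal{J}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\HH}{\textup{H}}
\newcommand{\pH}{{}^{p}\textup{H}}
\newcommand{\pD}{{}^{p}D}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\Hilb}{\textup{Hilb}}
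\newcommand{\Sym}{\textup{Sym}}
\newcommand{\Jac}{\textup{Jac}}
\newcommand{\cJac}{\overline{\textup{Jac}}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\codim}{\textup{codim}}
\newcommand{\sm}{\textup{sm}}

\title[A weak Lefschetz proof of the Macdonald formula]
{A weak Lefschetz proof of the Macdonald formula for curves with planar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of the Hilbert schemes of points on an integral curve with
planar singularities is determined by the perverse filtration on the cohomology
of its compactified Jacobian. We give a short proof of this theorem of
Maulik--Yun and Migliorini--Shende, and of the support theorem behind it.
Removing one point makes the curve affine, and the support theorem then follows
from Artin vanishing and Verdier duality by induction on the number of points.
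The proof uses neither Ng\^o's support theorem, nor the decomposition theorem,
nor the geometry of the $\delta$-constant strata. It is valid in every
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a prime $\ell$ invertible in $k$.
Cohomology is taken with coefficients in $\Ql$. For a smooth connected
projective curve $C$, the identifications $\HH^*(\Sym^nC)=\Sym^n\HH^*(C)$ and
$\HH^*(\Jac(C))=\bigwedge^*\HH^1(C)$ give Macdonald's formula \cite{Mac}
\begin{equation}\label{Mac}
\HH^m(\Sym^nC)\cong\bigoplus_{i+2j=m,\ i+j\leq n}\HH^i(\Jac(C))(-j).
\end{equation}
In such sums $i$ and $j$ are always non-negative. The isomorphism is canonical,
so it is Galois-equivariant when $C$ is defined over a subfield.

For a singular curve, one replaces $\Sym^nC$ by the Hilbert scheme $\Hilb^n(C)$,
and $\Jac(C)$ by the moduli space $\cJac(C)$ of torsion-free sheaves of rank one
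and degree zero. This note contains a short proof of the resulting formula.

\begin{theorem}\label{th:main}
Let $C$ be an integral projective curve over $k$, of arithmetic genus $g$, whose
singularities are planar. Then $\HH^*(\cJac(C))$ has a canonical increasing
filtration $P_{\leq i}$, with $\Gr^P_i=0$ for $i\notin[0,2g]$, such that for
all $n\geq0$
\begin{equation}\label{main}
\HH^*(\Hilb^n(C))\cong\bigoplus_{i+j\leq n}\Gr^P_i\HH^*(\cJac(C))[-2j](-j)
\end{equation}
as graded vector spaces. It is the perverse filtration attached to any family
containing $C$ whose base and relative compactified Jacobian are smooth.
\end{theorem}

The isomorphism can be chosen to respect Frobenius actions or mixed Hodge
structures when these are present (\S\ref{ss:extra}).

Maulik and Yun \cite[Theorem 1.1]{MY} proved the formula when
$\textup{char}(k)$ is zero or exceeds the multiplicities of the points of $C$.
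Migliorini and Shende \cite{MS} proved it independently over $\CC$. Both papers
put $C$ in a family and show that the direct image from the relative Hilbert
scheme has no summand with smaller support than the base. In \cite{MY} this is
deduced from Ng\^o's support theorem \cite{Ngo} by means of correspondences
between Hilbert schemes. In \cite{MS} it is proved by slicing the base and
reducing to rational or to nodal curves; this method is developed further in
\cite{MS2,MSV}. These proofs rest on the decomposition theorem and on the
codimension of the $\delta$-constant strata in a versal deformation. The latter
is the source of the restriction on the characteristic in \cite{MY}.

Over $\CC$, Rennemo \cite{Ren} gave a proof without perverse sheaves. He
constructs four operators on the homology of the Hilbert schemes and checks, by
bivariant intersection theory on relative flag Hilbert schemes, that they
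generate a Weyl algebra. This yields the formula for a grading of
$\HH^*(\cJac(C))$, and a further argument shows that the grading splits the
perverse filtration. See \cite{Shen} for a recent survey.

\subsection{Idea of the proof}
Let $\cH_n$ be the relative Hilbert scheme of a family of curves over a base
$\cB$. Adding a fixed smooth point embeds $\cH_{n-1}$ in $\cH_n$ as a divisor.
On each fiber, the complement of this divisor is proper over the symmetric
power of an \emph{affine} curve. If the Hilbert--Chow map of $\cH_n$ is small,
Artin's theorem therefore gives a weak Lefschetz theorem for
$\cH_{n-1}\subset\cH_n$ over $\cB$, with one degree to spare at every
non-generic point of $\cB$ (Lemma \ref{l:van}). The support theorem follows by
ascending induction from $\cH_0=\cB$ (Proposition \ref{p:supp}). The perverse
cohomology above the middle degree comes from $\cH_{n-1}$, the part below the
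middle is dual to it, and the spare degree takes care of the middle.

For a versal family, smallness is a direct count (Proposition \ref{p:versal}).
Pairs of length $n$ subschemes of the plane with the same cycle depend on at
most $2n$ parameters. If the two subschemes differ, containing both imposes at
least $n+1$ conditions on a curve.

Several ingredients are borrowed. Smallness was observed in
\cite[Lemma 2.9]{MY}, where it is derived from the codimension of the
$\delta$-constant strata and used to compute a correspondence. Our versal family
is that of \cite[\S3.4]{MY}, and the smoothness of its Hilbert schemes, which we
reprove, is due to \cite{Shende,MY}. The divisor $\cH_{n-1}$ underlies two of
Rennemo's operators. The use of Artin's theorem to prove weak Lefschetz for
semismall maps is taken from de~Cataldo and Migliorini \cite{dCM}. The passage
from the support theorem to the formula is as in \cite{MY,MS}.

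\section{The formula for a family of curves}

\subsection{Assumptions on the family}\label{ss:ass}
By a \emph{family} we mean a flat, locally projective morphism
$\pi:\cC\to\cB$ to a smooth connected $k$-variety, whose geometric fibers are
integral curves of arithmetic genus $g$ with planar singularities. Put
$d=\dim\cB$. Let $f_n:\cH_n\to\cB$ be the relative Hilbert scheme of $n$ points
and $p:\cJ\to\cB$ the relative compactified Jacobian. Let
\[
\cR_n=\{(b,Z,Z')\in\cH_n\times_{\cB}\cH_n\ :\ Z\neq Z',\
\text{$Z$ and $Z'$ have the same cycle}\}.
\]
This is the complement of the diagonal in
$\cH_n\times_{\Sym^n(\cC/\cB)}\cH_n$. Put $N=2g+2$ and consider two conditions.
\begin{enumerate}
\item[(S1)] $\cH_n$ is smooth over $k$ for all $n\leq N$.
\item[(S2)] $\dim\cR_n<d+n$ for all $n\leq N$.
\end{enumerate}
Condition (S2) is the smallness of the Hilbert--Chow map. It forces the generic
fiber of $\pi$ to be smooth. Indeed, the subschemes of length two at a singular
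point form a $\PP^1$, so a singular generic fiber would give $\dim\cR_2\geq d+2$.

Both conditions are preserved by \'etale base change. \'Etale locally on $\cB$,
there is a section $s$ of $\pi$ with values in the smooth locus $\cC^{\sm}$ of
$\pi$.

\subsection{Standard facts}\label{ss:facts}
Besides \eqref{Mac} and the formalism of perverse sheaves
\cite[\S\S1, 2, 4]{BBD}, we use the following results. All of them hold in any
characteristic.
\begin{enumerate}
\item[(F1)] The scheme $\Hilb^n(\A^2)$ is smooth of dimension $2n$ \cite{Fog}.
The subschemes of $\A^2$ of length $m\geq1$ supported at a given point form a
variety of dimension $m-1$ (\cite{Iar}; see also \cite{Pre}).
\item[(F2)] The morphisms $f_n$ and $p$ are proper and flat, with fibers of pure
dimension $n$ and $g$ respectively, and their formation commutes with base
change. Given a section $s:\cB\to\cC^{\sm}$, the map $\cH_n\to\cJ$,
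$Z\mapsto\cI_Z(ns)$, is a $\PP^{n-g}$-bundle for $n\geq2g-1$ \cite{AIK,AK}.
\item[(F3)] (Artin vanishing.) If $F$ is a constructible sheaf on an affine
variety $Y$ over an algebraically closed field, then $\HH^a(Y,F)=0$ for
$a>\dim\operatorname{supp}F$ \cite[XIV, 3.2]{SGA4}.
\item[(F4)] (Relative purity.) Let $D\subset X$ be a divisor such that $X$ and
$D$ are smooth over a scheme $S$, and let $u:X-D\to X$ be the inclusion. Then
$\bR u_*\Ql$ commutes with base change on $S$, and there is a canonical triangle
$\mathbb{Q}_{\ell,D}[-2](-1)\to\Ql\to\bR u_*\Ql\to$ \cite[XVI, \S3]{SGA4}.
\item[(F5)] (Deligne's criterion.) Let $\theta:K\to K[2](1)$ be a morphism in
$D^b_c(\cB)$. Suppose that, for some $c$, the maps
$\theta^a:\pH^{c-a}K\to\pH^{c+a}K(a)$ are isomorphisms for all $a\geq0$. Then
$K\cong\bigoplus_m\pH^mK[-m]$, and the isomorphism can be chosen functorially in
$(K,\theta)$ \cite{Del68,Del94}.
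\end{enumerate}
To apply (F5) we use the hard Lefschetz theorem \cite[4.1.1]{WeilII}, but only
for the symmetric powers and the Jacobian of a smooth curve.

Call a perverse sheaf on $\cB$ \emph{torsion} if it is supported on a proper
closed subset. A perverse sheaf is a \emph{middle extension} (of a shifted local
system on a dense open subset) if and only if it has no nonzero torsion
subobject or quotient. This property is \'etale local, and it passes to duals,
finite direct sums and direct summands. Let $\bar\eta$ be a geometric generic
point of $\cB$. The \emph{generic fiber} functor $M\mapsto\HH^{-d}(M_{\bar\eta})$,
from perverse sheaves to Galois representations, is exact. It kills exactly the
torsion objects, and it is fully faithful on middle extensions.

We write
\[
K_n=\bR f_{n,*}\Ql,\qquad L=\bR p_*\Ql,\qquad
K_n^m=\pH^{d+m}K_n,\qquad L^i=\pH^{d+i}L.
\]
Under (S2), the generic fibers of $K_n^m$ and $L^i$ are
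$\HH^m(\Sym^n\cC_{\bar\eta})$ and $\HH^i(\Jac(\cC_{\bar\eta}))$. If $\cH_n$ is
smooth, Verdier duality gives
\begin{equation}\label{dual}
\mathbb{D}K_n^m\cong K_n^{2n-m}(d+n).
\end{equation}

\subsection{Removing a point}\label{ss:remove}
Suppose that there is a section $s:\cB\to\cC^{\sm}$, and let $n\geq1$. The map
$\cI_Z\mapsto\cI_Z(-s)$ identifies $\cH_{n-1}$ with the locus in $\cH_n$ of
subschemes that meet the section. Let $u:\cU_n\to\cH_n$ be the inclusion of the
complement, and put
\[
A_n=\bR f_{n,*}\bR u_*\Ql,\qquad A_n^m=\pH^{d+m}A_n.
\]

Write a point of $\cH_{n-1}\subset\cH_n$ as $a\cdot s(b)+Z'$, with $a\geq1$ and
$Z'$ disjoint from $s(b)$. Taking disjoint unions identifies the pair
$\cH_{n-1}\subset\cH_n$, \'etale locally at this point, with
\[
\Sym^{a-1}(\cC^{\sm}/\cB)\times_{\cB}\cU_{n-a}\ \subset\
\Sym^{a}(\cC^{\sm}/\cB)\times_{\cB}\cU_{n-a},
\]
where $\cU_0=\cB$. Both of these schemes are smooth over $\cU_{n-a}$, so (F4)
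applies. Pushing forward by the proper map $f_n$, we obtain a long exact
sequence of perverse sheaves
\begin{equation}\label{Gysin}
\cdots\to K_{n-1}^{m-2}(-1)\xrightarrow{\ \gamma_m\ }K_n^m\to A_n^m\to
K_{n-1}^{m-1}(-1)\xrightarrow{\gamma_{m+1}}K_n^{m+1}\to\cdots
\end{equation}
and, for every geometric point $b$ of $\cB$, an identification
\begin{equation}\label{stalk}
\HH^m(A_{n,b})=\HH^m\big(\Hilb^n(\cC_b-s(b))\big).
\end{equation}

\begin{lemma}\label{l:van}
Suppose that $\dim\cR_n<d+n$. Then $A_n^m=0$ for $m>n$, and $A_n^n$ has no
nonzero torsion quotient.
\end{lemma}

\begin{proof}
Let $b$ be a geometric point lying over a point of codimension $c$ in $\cB$.
Consider the Hilbert--Chow map
\[
\mu:X=\Hilb^n(\cC_b-s(b))\longrightarrow Y=\Sym^n(\cC_b-s(b)).
\]
It is proper. Since $\cC_b$ is integral, $\cC_b-s(b)$ is affine, and so is $Y$.
The sheaf $\bR^q\mu_*\Ql$ is supported on the closed set $Y_q$ over which the
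fibers of $\mu$ have dimension at least $q/2$, and
$\dim Y_q+q\leq\dim X\times_YX$. By (F3) and the Leray spectral sequence,
\[
\HH^m(X)=0\quad\text{for }m>\dim X\times_YX.
\]
The diagonal of $X\times_YX$ has dimension $n$. Its complement lies in the fiber
of $\cR_n$ over $b$, which has dimension at most $\dim\cR_n-(d-c)\leq n+c-1$.
By \eqref{stalk}, therefore,
\[
\HH^m(A_{n,b})=0\quad\text{for }m>\max\{n,\ n+c-1\}.
\]

A complex lies in $\pD^{\leq d+n}$ if and only if its stalks at points of
codimension $c$ vanish in degrees greater than $n+c$, for all $c$. So
$A_n\in\pD^{\leq d+n}$, which is the first assertion. For $c\geq1$ our bound is
better by one. Hence $\iota^*A_n\in\pD^{\leq d+n-1}$ for the inclusion $\iota$
of any proper closed subset. If $M$ is a perverse sheaf on that subset, then
\[
\Hom(A_n^n,\iota_*M)=\Hom(A_n[d+n],\iota_*M)=\Hom(\iota^*A_n[d+n],M)=0.\qedhere
\]
\end{proof}

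\begin{prop}\label{p:supp}
Assume \textup{(S1)} and \textup{(S2)}. Then $\cJ$ and all the $\cH_n$ are
smooth, and all the $K_n^m$ and $L^i$ are middle extensions.
\end{prop}

\begin{proof}
The assertions are \'etale local, so we may assume that there is a section $s$.
We first treat $K_n^m$ for $n\leq N$, by induction on $n$. The case $n=0$ is
clear, because $K_0=\Ql$ and $\cB$ is smooth. Let $1\leq n\leq N$.

Suppose that $m>n$. By Lemma \ref{l:van}, the map $\gamma_m$ in \eqref{Gysin} is
surjective. Every term of \eqref{Mac} has $j\geq1$, and replacing $j$ by $j-1$
matches these terms with the terms for $(n-1,m-2)$. So the source and the target
of $\gamma_m$ have the same generic rank, and $\ker\gamma_m$ is torsion. By
induction it is zero. Thus $\gamma_m$ is an isomorphism, and $K_n^m$ is a middle
extension. The case $m<n$ follows by \eqref{dual}.

Suppose that $m=n$. We have just seen that $\gamma_{n+1}$ is injective, so
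\[
K_{n-1}^{n-2}(-1)\to K_n^n\to A_n^n\to0
\]
is exact. The first term has no nonzero torsion quotient by induction, and the
third has none by Lemma \ref{l:van}. Hence $K_n^n$ has none. It is self-dual up
to a twist by \eqref{dual}, so it has no nonzero torsion subobject either. This
completes the induction.

For $n\geq N$, (F2) and the projective bundle formula give
$K_n\cong\bigoplus_{j=0}^{n-g}L[-2j](-j)$, and $\cH_n$ is smooth if and only if
$\cJ$ is. Taking $n=N$ proves the assertions about $\cJ$ and $L^i$. These in turn
imply the assertions for $n>N$.
\end{proof}

\begin{theorem}\label{th:family}
Assume \textup{(S1)} and \textup{(S2)}. Then $L^i=0$ for $i\notin[0,2g]$, and for
all $n\geq0$ and all $m$ there is a canonical isomorphism
\begin{equation}\label{perv}
K_n^m\cong\bigoplus_{i+2j=m,\ i+j\leq n}L^i(-j).
\end{equation}
Moreover, in $D^b_c(\cB)$ we have
\begin{equation}\label{split}
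L\cong\bigoplus_iL^i[-d-i],\qquad
K_n\cong\bigoplus_{i+j\leq n}L^i[-d-i-2j](-j),
\end{equation}
and $L^{i}\cong L^{2g-i}(g-i)$ for all $i$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:supp}, all these perverse sheaves and the morphisms
between them are determined by their generic fibers. This gives the vanishing of
$L^i$. It also shows that \eqref{Mac} for $\cC_{\bar\eta}$ extends uniquely to an
isomorphism \eqref{perv}.

Since $\cJ$ is smooth, an ample line bundle on its generic fiber extends to
$\cJ$. Let $\theta:L\to L[2](1)$ be given by the first Chern class of an
extension. By hard Lefschetz for $\Jac(\cC_{\bar\eta})$, the map
$\theta^a:L^{g-a}\to L^{g+a}(a)$ is an isomorphism on generic fibers, hence an
isomorphism. This proves the last assertion, and (F5) splits $L$. The same
argument on $\cH_n$ gives $K_n\cong\bigoplus_mK_n^m[-d-m]$. Substituting
\eqref{perv} yields \eqref{split}.
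\end{proof}

\subsection{The perverse filtration}\label{ss:fil}
For any family and any $b\in\cB(k)$, the \emph{perverse filtration} on
$\HH^*(\cJ_b)=\HH^*(L_b)$ is
\[
P_{\leq i}\HH^*(\cJ_b)=\text{image of }\
\HH^*\big(({}^p\tau_{\leq d+i}L)_b\big)\to\HH^*(L_b).
\]
Under (S1) and (S2), the splitting of $L$ shows that
\begin{equation}\label{gr}
\Gr^P_i\HH^*(\cJ_b)=\HH^*(L^i_b[-d-i]).
\end{equation}

\begin{prop}\label{p:canon}
Let $\cC\to\cB$ satisfy \textup{(S1)} and \textup{(S2)}. Let
$\varphi:\cB'\to\cB$ be a morphism from a smooth connected variety such that
$\cJ'=\cJ\times_{\cB}\cB'$ is smooth. Then for every $b'\in\cB'(k)$ the two
perverse filtrations on $\HH^*(\cJ'_{b'})=\HH^*(\cJ_{\varphi(b')})$ coincide.
\end{prop}

\begin{proof}
Put $d'=\dim\cB'$ and $Q^i=\varphi^*L^i[d'-d]$. The direct image of $\Ql$ from
$\cJ'$ is
\[
L'=\varphi^*L\cong\bigoplus_iQ^i[-d'-i].
\]
It suffices to show that each $Q^i$ is perverse, for then $\varphi^*$ carries
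${}^p\tau_{\leq d+i}L\to L$ to ${}^p\tau_{\leq d'+i}L'\to L'$.

Factor $\varphi$ through its graph in $\cB'\times\cB$, which is locally defined
by $d$ equations. The projection to $\cB$ is smooth of relative dimension $d'$,
and restriction to the zero locus of one equation has perverse amplitude
$[-1,0]$ \cite[4.1.10]{BBD}. Hence $Q^i\in\pD^{\geq0}$.

Let $\lambda(i,a)$ be the length of the perverse sheaf $\pH^aQ^i$; it is zero for
$a<0$. This perverse sheaf occurs in $L'[d'+g]$ in degree $i+a-g$. Since $\cJ'$
is smooth of dimension $d'+g$, the complex $L'[d'+g]$ is self-dual up to a twist.
Therefore
\[
\sum_{i,a}(i+a-g)\lambda(i,a)=0.
\]
The last assertion of Theorem \ref{th:family} gives
$\lambda(i,a)=\lambda(2g-i,a)$, so that $\sum(i-g)\lambda(i,a)=0$. Subtracting,
we get $\sum a\lambda(i,a)=0$. Thus $\lambda(i,a)=0$ for $a>0$ as well.
\end{proof}

\section{Applications}

\subsection{A versal family}
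We now place the curve $C$ of Theorem \ref{th:main} in a family to which the
previous section applies.

\begin{prop}\label{p:versal}
There is a family $\cC\to\cB$ satisfying \textup{(S1)} and \textup{(S2)} with
$\cC_{b_0}=C$ for some $b_0\in\cB(k)$. It can be chosen so that every family
$\cC'\to\cB'$ with $\cC'_{b'}=C$, $b'\in\cB'(k)$, is, on an \'etale neighborhood
of $b'$, its pullback along a morphism sending $b'$ to $b_0$.
\end{prop}

\begin{proof}
\emph{The family.} On an integral curve of arithmetic genus $g$, a torsion-free
sheaf $F$ of rank one with $\chi(F)>g-1=\chi(\omega)$ admits no nonzero map to
$\omega$, so $\HH^1(F)=0$. Thus a line bundle $\cL$ of degree $e\geq2g+2N$ on
such a curve satisfies
\begin{equation}\label{H1}
\HH^1(\cI_Z\otimes\cL)=0\quad\text{for every subscheme $Z$ of length at most }2N.
\end{equation}
In particular $\cL$ is very ample. Choose such an $\cL$ on $C$, and embed $C$ in
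$\PP^r$ by its complete linear system. In the Hilbert scheme of $\PP^r$, the
integral curves of degree $e$ and genus $g$ form an open set
\cite[12.2.1]{EGA}. Planarity is also an open condition, since it says that the
fibers of the cotangent sheaf have dimension at most two. Let $\cB$ be the
connected component through $b_0=[C]$ of the resulting open subscheme, and let
$\cC$ be the universal curve.

Each $\cC_b$ is a local complete intersection, with normal bundle $\cN$ of rank
$r-1$. The Euler sequence gives a generically surjective map
$\cO_{\cC_b}(1)^{r+1}\to\cN$. So \eqref{H1} implies that
$\HH^1(\cC_b,\cI_Z\otimes\cN)=0$ whenever $Z\subset\cC_b$ has length $m\leq2N$.

It follows that $\cH_m\to\Hilb^m(\PP^r)$ is smooth for $m\leq2N$. Indeed, suppose
that we are given an infinitesimal deformation of the pair $Z\subset\cC_b$ in
$\PP^r$, and a lift of the deformation of $Z$ along a small extension. Locally
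we can lift the $r-1$ equations of the curve to elements of the ideal of the
lifted $Z$. They form a regular sequence, so they define a flat lift of the
curve containing the lifted $Z$. Such local lifts form a torsor under
$\cI_Z\otimes\cN$, and the vanishing of $\HH^1$ provides a global one. The case
$m=0$ shows that $\cB$ is smooth, of dimension $d=h^0(\cN)$. In general the
relative dimension is $h^0(\cI_Z\otimes\cN)=d-(r-1)m$.

\emph{Condition \textup{(S1)}.} Let $\A^r\subset\PP^r$ be the complement of a
hyperplane, and let $\rho:\A^r\to\A^2$ be a linear projection. Let
$\cH_m^\rho\subset\cH_m$ be the open set of $(b,Z)$ such that $Z\subset\A^r$, the
map $\rho|_{\cC_b}$ is unramified at the points of $Z$, and $\rho|_Z$ is a closed
immersion. Given the first two conditions, the third says only that $\rho$
separates the points of $Z$. So membership depends only on $b$ and on the support
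of $Z$. The tangent spaces of $\cC_b$ have dimension at most two, so these open
sets cover $\cH_m$ as the hyperplane and $\rho$ vary.

The length $m$ subschemes of $\A^r$ that are embedded by $\rho$ are the graphs of
maps $W\to\A^{r-2}$, where $W\in\Hilb^m(\A^2)$. They form an open subscheme of
$\Hilb^m(\PP^r)$, which is a vector bundle of rank $(r-2)m$ over $\Hilb^m(\A^2)$.
Consequently, for $m\leq2N$,
\begin{equation}\label{rho}
\rho_m:\cH_m^\rho\to\Hilb^m(\A^2),\quad(b,Z)\mapsto\rho(Z),
\end{equation}
is smooth of relative dimension $d-(r-1)m+(r-2)m=d-m$. By (F1), $\cH_m$ is smooth.

\emph{Condition \textup{(S2)}.} Let $n\leq N$. It suffices to bound the dimension
of the open set of $(b,Z,Z')\in\cR_n$ with $(b,Z)\in\cH_n^\rho$. Send such a point
to $(W,W')=(\rho(Z),\rho(Z'))$. The subschemes $W$ and $W'$ have the same cycle.
By (F1), the pairs whose common cycle has $t$ distinct points depend on at most
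$2t+2(n-t)=2n$ parameters.

Now fix $(W,W')$ in the image. Since $\rho$ embeds the scheme-theoretic union
$Z\cup Z'$, we have $W\neq W'$. So the length $m$ of $W\cup W'$ satisfies
$n<m\leq2n$. Every point of the fiber over $(W,W')$ is in the image of the
morphism
\[
\rho_m^{-1}(W\cup W')\to\cH_n\times_{\cB}\cH_n,\qquad
(b,T)\mapsto(b,\ T\cap\rho^{-1}W,\ T\cap\rho^{-1}W'),
\]
as one sees by taking $T=Z\cup Z'$. By \eqref{rho} the source has dimension at
most $d-m\leq d-n-1$. Hence
\[
\dim\cR_n\leq2n+(d-n-1)<d+n.
\]

\emph{Versality.} Write $\cL=\cO_C(D)$ with $D$ supported on smooth points. On an
\'etale neighborhood of $b'$ these points extend to sections of $\cC'$, so $\cL$
extends to $\cC'$. Since $\HH^1(C,\cL)=0$, the sections of $\cL$ extend too. After
shrinking $\cB'$ they embed $\cC'$ in $\PP^r\times\cB'$, and this embedding defines
the required morphism to $\cB$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
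Take the family of Proposition \ref{p:versal}, and let $P_{\leq i}$ be its
perverse filtration at $b_0$. By Theorem \ref{th:family} and \eqref{gr}, we have
$\Gr^P_i=0$ for $i\notin[0,2g]$, and the stalk at $b_0$ of the second isomorphism
in \eqref{split} is \eqref{main}.

Consider any other family containing $C$ whose compactified Jacobian is smooth.
\'Etale localization does not change its perverse filtration, so we may assume
that it is pulled back from $\cB$. By Proposition \ref{p:canon} it defines the
same filtration on $\HH^*(\cJac(C))$. Hence the filtration depends only on $C$.
\qed

\medskip
The families used in \cite{MY} have smooth compactified Jacobian by (F2), so
$P_{\leq i}$ is the filtration defined there.

\subsection{Frobenius actions and Hodge structures}\label{ss:extra}
Suppose that $C$ is defined over $\FF_q$ and $k=\overline{\FF}_q$. Choose $\cL$
over $\FF_q$. Then $\cC\to\cB$ and $b_0$ are defined over $\FF_q$, and the line
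bundles in the proof of Theorem \ref{th:family} can be chosen over $\FF_q$ as
well. The isomorphism \eqref{perv} is canonical and the splitting in (F5) is
functorial. Hence \eqref{split} and \eqref{main} commute with Frobenius.

Suppose that $k=\CC$, and use rational coefficients. The complexes $K_n$ and $L$
and the maps $\theta$ lift to Saito's derived category of mixed Hodge modules
\cite{Sai}. Over the locus of smooth curves, \eqref{Mac} is an isomorphism of
variations of Hodge structure. Since (F5) holds in any triangulated category
with a bounded $t$-structure, the proof of Theorem \ref{th:family} applies in
Saito's category. It makes \eqref{main} an isomorphism of mixed Hodge structures.

\subsection{Families with a bound on the $\delta$-invariant}
This subsection is not needed for Theorem \ref{th:main}. The family version of
the formula in \cite[Theorem 2.13]{MY} is stated under hypotheses different from
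ours. We check that they imply ours, so that Proposition \ref{p:supp} and Theorem
\ref{th:family} also recover that result and the support theorems
\cite[2.4 and 2.12]{MY}. Write $\delta(b)$ for the difference between the
arithmetic and the geometric genus of the geometric fiber over $b$.

\begin{prop}
Let $\cC\to\cB$ be a family such that $\cH_n$ is smooth for $n\leq2g-1$ and
$\codim_{\cB}\overline{\{b\}}\geq\delta(b)$ for every point $b\in\cB$. Then
\textup{(S1)} and \textup{(S2)} hold.
\end{prop}

\begin{proof}
Condition (S1) follows from (F2). For (S2) we use the estimate of
\cite[Lemma 2.9]{MY}, whose proof we include. Let $X$ be the geometric fiber over
$b$ and put $\delta=\delta(b)$. For $m\geq1$, let $\Phi_m\subset\Hilb^m(X)$ consist
of the subschemes supported on the singular locus. By (F1), $\dim\Phi_m\leq m-1$.

We claim that also $\dim\Phi_m\leq\delta$. Fix a smooth point $x$ and consider
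\[
\Phi_m\times\Sym^{2g}(X^{\sm})\to\cJac(X),\qquad
(Z,E)\mapsto\cI_Z\big((m+2g)x-E\big).
\]
Let $D_Z$ be the divisor defined by $\cI_Z$ on the normalization $\widetilde X$.
Only finitely many $D_Z$ occur, because $\cI_Z$ contains the $m$-th power of the
ideal of the singular locus. If $(Z,E)$ lies in the fiber through $(Z_0,E_0)$,
then $\cI_Z(-E)=h\cdot\cI_{Z_0}(-E_0)$ for a rational function $h$, whose divisor
on $\widetilde X$ is $D_Z+E-D_{Z_0}-E_0$. So $D_Z$ and $E$ determine $h$ up to a
scalar, and hence determine $Z$. Moreover $E$ lies in one of finitely many
complete linear systems of degree $2g$ on $\widetilde X$, each of dimension
$g+\delta$. Therefore $\dim\Phi_m+2g\leq g+(g+\delta)$, which proves the claim.

Two subschemes of $X$ with the same cycle agree on $X^{\sm}$. So the fiber of
$\cR_n$ over $b$ is covered by the sets $\Sym^{n-m}(X^{\sm})\times\Phi_m\times\Phi_m$
with $1\leq m\leq n$, and its dimension is at most
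\[
(n-m)+(m-1)+\delta\leq n-1+\codim_{\cB}\overline{\{b\}}.
\]
This holds for all $b$, so $\dim\cR_n\leq d+n-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman, \emph{Irreducibility of the
compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), Sijthoff
and Noordhoff, 1977, 1--12.

\bibitem{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme},
Adv. Math. 35 (1980), 50--112.

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des
topos et cohomologie \'etale des sch\'emas (SGA 4)}, tome 3, Lecture Notes in
Math. 305, Springer, 1973.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque 100 (1982).

\bibitem{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem
and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002),
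759--772.

\bibitem{Del68} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968), 107--126.

\bibitem{WeilII} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES
52 (1980), 137--252.

\bibitem{Del94} P.~Deligne, \emph{D\'ecompositions dans la cat\'egorie
d\'eriv\'ee}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc.,
1994, 115--128.

\bibitem{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer.
J. Math. 90 (1968), 511--521.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{Iar} A.~Iarrobino, \emph{Punctual Hilbert schemes}, Bull. Amer. Math.
Soc. 78 (1972), 819--823.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric products of an algebraic curve},
Topology 1 (1962), 319--343.

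\bibitem{MY} D.~Maulik and Z.~Yun, \emph{Macdonald formula for curves with planar
singularities}, J. Reine Angew. Math. 694 (2014), 27--48; arXiv:1107.2175.

\bibitem{MS} L.~Migliorini and V.~Shende, \emph{A support theorem for Hilbert
schemes of planar curves}, J. Eur. Math. Soc. 15 (2013), 2353--2367;
arXiv:1107.2355.

\bibitem{MS2} L.~Migliorini and V.~Shende, \emph{Higher discriminants and the
topology of algebraic maps}, Algebr. Geom. 5 (2018), 114--130.

\bibitem{MSV} L.~Migliorini, V.~Shende and F.~Viviani, \emph{A support theorem for
Hilbert schemes of planar curves, II}, Compos. Math. 157 (2021), 835--882;
arXiv:1508.07602.

\bibitem{Ngo} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie},
Publ. Math. IH\'ES 111 (2010), 1--169.

\bibitem{Pre} A.~Premet, \emph{Nilpotent commuting varieties of reductive Lie
algebras}, Invent. Math. 154 (2003), 653--683.

\bibitem{Ren} J.~V.~Rennemo, \emph{Homology of Hilbert schemes of points on a
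locally planar curve}, J. Eur. Math. Soc. 20 (2018), 1629--1654; arXiv:1308.4104.

\bibitem{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26
(1990), 221--333.

\bibitem{Shen} J.~Shen, \emph{Cohomology of compactified Jacobians for locally
planar integral curves}, arXiv:2512.14995.

\bibitem{Shende} V.~Shende, \emph{Hilbert schemes of points on a locally planar
curve and the Severi strata of its versal deformation}, Compos. Math. 148 (2012),
531--547.

\end{thebibliography}

\end{document}
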